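\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of reaction enhancement by flux-limited chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chemical signals help mobile cells to find their targets, and in this way speed up biological reactions.
An, Kiselev and Yao estimated the half-time of such a reaction in a planar model with two densities and a limit on the chemotactic speed.
We give a short, self-contained proof of their theorem. It consists of testing the equation against one explicit function, which has a
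logarithmic pole at a point where the target has survived. No auxiliary Fokker--Planck equation, comparison principle, heat kernel bound
or Harnack inequality is needed. The three regimes of the theorem are obtained together, under a weaker assumption on the initial mass.
\end{abstract}

\section{Introduction}

\subsection{The background}

In fertilization and in the immune response, an essentially immobile target emits a chemical, and a mobile species follows the gradient
of this chemical and reacts with the target on contact. One would like to know how much time this guidance saves compared with a diffusive search.

Kiselev and Ryzhik \cite{KR} studied this question for a single density. Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} treated two densities
in the plane, coupled by the classical Keller--Segel drift, and Gong and Kiselev \cite{GK} treated the problem on the line. The Keller--Segel
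drift can be strong enough to concentrate the mobile density on a small part of the target, and the planar reaction estimate in \cite{KNRY}
is restricted to radial data. An, Kiselev and Yao \cite{AKY} imposed a speed limit on the drift and obtained scaling laws for the reaction time
without any symmetry assumption.

The proof in \cite{AKY} has several stages. The local mass of the mobile density is compared with that of a Fokker--Planck equation, whose potential
is built piecewise with the help of an extremal problem. Two barrier arguments for the dual equation then carry the mass to the scale at which drift and
diffusion balance. Finally, a heat kernel lower bound from \cite{Hill,HH} and Duhamel's formula spread the mass over the target, up to an exceptional set.
We are not aware of another proof. The purpose of this paper is to replace all of these stages by a single integration by parts.

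\subsection{The rescaled model}

We use the dimensionless variables of \cite{AKY}, in which the diffusivity and the radius of the target are equal to one.
The mobile density $\rho_1$ and the target density $\rho_2$ solve
\begin{equation}\label{main}
\begin{aligned}
&\partial_t\rho_1-\Delta\rho_1+\nabla\cdot(b\rho_1)=-\epsilon\rho_1\rho_2,
\qquad b=\Psi(|\nabla c|)\frac{\nabla c}{|\nabla c|},\\
&\partial_t\rho_2=-\epsilon\rho_1\rho_2
\end{aligned}
\end{equation}
in $\R^2$. The chemical is $c=\sigma^{-1}(-\Delta)^{-1}\rho_2$, that is,
\begin{equation}\label{gradc}
\nabla c(x,t)=-\frac1{2\pi\sigma}\int_{\R^2}\frac{x-z}{|x-z|^2}\,\rho_2(z,t)\,dz.
\end{equation}
All parameters are positive. The cut-off $\Psi$ is a smooth increasing function that is linear with slope $\chi$ near zero and saturates
at the speed limit $v_0$. The only property of the cut-off in \cite{AKY} that enters our estimates is
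\begin{equation}\label{psi}
\min(\chi p,v_0)\le\Psi(p)\le v_0\qquad\text{for } p\ge0.
\end{equation}
As in \cite{AKY}, the estimates are a priori: we take a non-negative classical solution of \eqref{main} as given.
With $B_R$ denoting the disc of radius $R$ about the origin, we assume that
\begin{equation}\label{ic}
\int_{B_L}\rho_1(x,0)\,dx=M_0,\qquad
0\le\rho_2(x,0)\le2\theta\one_{B_1}(x),\qquad
\int_{\R^2}\rho_2(x,0)\,dx\ge\pi\theta.
\end{equation}
The initial data of \cite{AKY} satisfy \eqref{ic}, along with further conditions that we will not need.
The strength of the attraction and the half-time of the reaction are
\[
\gamma=\frac{\theta\chi}{\sigma},\qquad
\tau=\sup\Big\{t\ge0:\ \int_{\R^2}\rho_2(x,t)\,dx\ge\pi\theta\Big\}.
\]

\subsection{Main result}

Throughout, $C$ denotes a universal constant. We make no attempt to optimize it.

\begin{thm}\label{thm:main}
Let $\rho_1,\rho_2$ solve \eqref{main} with initial data satisfying \eqref{ic}. If $v_0\le1$, $\gamma\ge16$ and $M_0\ge2\pi\theta$, then
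\begin{equation}\label{unified}
\tau\le C\left(\frac1{v_0^2}+\frac L{v_0}+\frac{L^2}\gamma+\frac1{\epsilon v_0^2M_0}+\frac{\theta\log(e/v_0)}{v_0^2M_0}\right).
\end{equation}
In particular, if $M_0v_0^2\ge2\pi\theta$ and $R_0=\frac\gamma{2v_0}-1$, then
\begin{equation}\label{regimes}
\tau\le
\begin{cases}
C\Big(\dfrac1{v_0^2}+\dfrac1{\epsilon v_0^2M_0}\Big), & L\le v_0^{-1},\\[3mm]
C\Big(\dfrac L{v_0}+\dfrac1{\epsilon v_0^2M_0}\Big), & v_0^{-1}\le L\le R_0,\\[3mm]
C\Big(\dfrac{L^2}\gamma+\dfrac\gamma{v_0^2}+\dfrac1{\epsilon v_0^2M_0}\Big), & R_0\le L.
\end{cases}
\end{equation}
\end{thm}

\begin{remark}
The bound \eqref{regimes} is Theorem~1.1 of \cite{AKY}, where the hypotheses are $v_0\le1$, $\gamma\gg1$ and $M_0v_0^2\gg\theta$.
The value $\gamma\ge16$ is the one indicated there. Our proof gives \eqref{regimes} as soon as $M_0\ge2\pi\theta\log(e/v_0)$.
\end{remark}

\begin{remark}
The proof rests on two observations. First, the reaction at a point depends only on the time integral of $\rho_1$ at that point, so lower bounds
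on $\rho_1$ at individual times are unnecessary. Second, it is enough to examine one point $y$ at which the target has survived.
A test function with a logarithmic pole at $y$ produces exactly the time integral of $\rho_1(y,t)$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Explicit subsolutions of a dual equation are used for this family of problems in \cite{KNRY,GK,AKY},
and the ``pass through'' arguments of \cite{KNRY,GK} also measure the reaction by accumulating it over time. Our inequality for the function $V$ below
is a Foster--Lyapunov drift condition; see \cite{MT}. Spreading positivity by an explicit barrier is familiar from proofs of the parabolic Harnack
inequality, such as \cite{KS}, and the pole is used as in Green's representation formula. What we add is the choice of the center $y$ and the
function \eqref{deff}, which accounts for transport and reaction at once. No result of these papers is used in the proof.
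\end{remark}

\section{Reaction: problem reformulation}

We may assume that $\tau>0$. Fix any $T$ with $0<T<\tau$; we will bound $T$ by the right side of \eqref{unified}.
The second equation in \eqref{main} gives
\begin{equation}\label{rho2}
\rho_2(x,t)=\rho_2(x,0)\exp\Big(-\epsilon\int_0^t\rho_1(x,t')\,dt'\Big).
\end{equation}
Thus, for $0\le t\le T$, the function $\rho_2(\cdot,t)$ vanishes outside $B_1$ and has mass between $\pi\theta$ and $2\pi\theta$.
The reacted density $q(x)=\epsilon\int_0^T\rho_1\rho_2\,dt=\rho_2(x,0)-\rho_2(x,T)$ therefore satisfies
\begin{equation}\label{q}
0\le q\le2\theta\one_{B_1},\qquad\int_{\R^2}q\,dx\le\pi\theta.
\end{equation}
Moreover, there is a point $y\in B_1$ such that
\begin{equation}\label{y}
\int_0^T\rho_1(y,t)\,dt\le\frac1\epsilon.
\end{equation}
Indeed, otherwise \eqref{rho2} would give $\int\rho_2(x,T)\,dx\le2\pi\theta/e<\pi\theta$.

We fix this point and write $r=|x-y|$ and $n=(x-y)/r$. Besides $|b|\le v_0$, we need only one fact about the drift: far from the target, it points towards $y$.

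\begin{lemma}\label{lem:drift}
If $r\ge16$ and $0\le t\le T$, then $b\cdot n\le-\frac13\min(v_0,\gamma/r)$.
\end{lemma}

\begin{proof}
For $z\in B_1$ we have $|z-y|\le2\le r/8$, so that $(x-z)\cdot n\ge\frac78r$ and $|x-z|\le\frac98r$. Set
\[
I=\frac1{2\pi\sigma}\int_{B_1}\frac{\rho_2(z,t)}{|x-z|}\,dz.
\]
By \eqref{gradc} and the lower bound on the mass of $\rho_2$,
\[
|\nabla c|\le I,\qquad-\nabla c\cdot n\ge\frac79I,\qquad\chi I\ge\frac{4\gamma}{9r}.
\]
By \eqref{psi}, $\Psi(|\nabla c|)/|\nabla c|\ge\min(\chi,v_0/I)$. Hence
\[
-b\cdot n\ge\frac79\min(\chi I,v_0)\ge\frac{28}{81}\min\Big(\frac\gamma r,v_0\Big),
\]
and $\frac{28}{81}>\frac13$.
\end{proof}

\begin{remark}
In \cite[Section 3]{AKY} a saturated drift is assigned the full radial speed $v_0$. For non-radial $\rho_2$ the drift generally has
a tangential component, and its radial speed is then smaller. The factor $\frac79$ above allows for this.
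\end{remark}

\section{Construction of the test function}

Let $\cL=\Delta+b\cdot\nabla$. We measure the distance from $y$ and the time remaining until $T$ by
\[
s=v_0r,\qquad h=v_0^2(T-t),
\]
and introduce three functions of $s$, which we also regard as functions of $x\ne y$:
\[
V(s)=s+\frac{s^2}{2\gamma},\qquad w(s)=\frac{e^{-2s}}s,\qquad g(s)=\int_s^\infty w(a)\,da.
\]
The function $V$ will account for the transport towards $y$. The function $g$ is a damped version of $-\log s$, and it supplies the pole.

\begin{lemma}\label{lem:Vg}
Let $K=37e^{32}$. For $x\ne y$ and $0\le t\le T$,
\begin{equation}\label{three}
2g\le\sqrt w,\qquad v_0^{-2}\cL g\ge w,\qquad v_0^{-2}\cL V\le Kw-\frac18.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality:
\[
g(s)^2\le\int_s^\infty e^{-4a}\,da\int_s^\infty\frac{da}{a^2}=\frac{e^{-4s}}{4s}\le\frac{w(s)}4.
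\]
For the other two, put $\mu=b\cdot n/v_0\in[-1,1]$. For any function $F$ of $s$ we have $v_0^{-2}\cL F=s^{-1}(sF')'+\mu F'$. Hence
\[
v_0^{-2}\cL g=(2-\mu)w\ge w,\qquad
v_0^{-2}\cL V=\frac1s+\frac2\gamma+\mu\Big(1+\frac s\gamma\Big).
\]
If $s\ge16$, then $r\ge16$ because $v_0\le1$, and Lemma~\ref{lem:drift} gives $\mu\le-\frac13\min(1,\gamma/s)$.
Since $\min(1,\gamma/s)(1+s/\gamma)\ge1$ and $\gamma\ge16$, we get
\[
v_0^{-2}\cL V\le\frac1{16}+\frac18-\frac13<-\frac18.
\]
If $s\le16$, we use only $\mu\le1$ and $\gamma\ge16$:
\[
v_0^{-2}\cL V+\frac18\le\frac1s+\frac94\le\frac{37}s\le Kw.\qedhere
\]
\end{proof}

Our test function is the positive part $f_+$ of
\begin{equation}\label{deff}
f(x,t)=\frac{h^3}{24}-Kh+h^2\big(2Kg(s)-V(s)\big).
\end{equation}

\begin{lemma}\label{lem:sub}
For $x\ne y$ and $0\le t\le T$ we have $\partial_tf+\cL f\ge0$.
\end{lemma}

\begin{proof}
By \eqref{three} and $V\ge0$,
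\begin{align*}
v_0^{-2}\partial_tf&=-\frac{h^2}8+K-2h(2Kg-V)\ge-\frac{h^2}8+K-2Kh\sqrt w,\\
v_0^{-2}\cL f&\ge h^2\Big(2Kw-Kw+\frac18\Big)=\frac{h^2}8+Kh^2w.
\end{align*}
The right sides add up to $K(1-h\sqrt w)^2\ge0$.
\end{proof}

\section{Transport and reaction estimate}

We now test the equation for $\rho_1$ against $f_+$. Write $h_0=v_0^2T$.

\begin{lemma}\label{lem:test}
For $0<t<T$,
\begin{equation}\label{upper}
E(t):=\int_{\R^2}\rho_1f_+\,dx\le\frac{\pi\theta}{24}h_0^3+4\pi Kh_0^2\Big(\frac1\epsilon+2\theta\log\frac e{v_0}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $t<T$, the function $f$ decreases strictly in $r$ from $+\infty$ to $-\infty$. Thus $\{f>0\}$ is a disc $D=D(t)$ centered at $y$.
These discs lie in a fixed bounded set, since $V-2Kg<h_0/24$ on each of them. As $r\to0$,
\begin{equation}\label{pole}
f=O(|\log r|),\qquad r\,\partial_rf\to-2Kh^2,
\end{equation}
while $\partial_tf$ and $\cL f$ are $O(1/r)$ and hence integrable. We also have
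\begin{equation}\label{fplus}
f_+\le\frac{h^3}{24}+2Kh^2g,
\end{equation}
so $E(t)\to0$ as $t\to T$.

On compact time intervals in $(0,T)$, the difference quotients of $\rho_1f_+$ in $t$ are bounded by a multiple of $1+g$. Therefore $E$ is locally Lipschitz,
and $E'=\int_D(\rho_1\partial_tf+f\partial_t\rho_1)\,dx$ by dominated convergence. Substitute \eqref{main} for $\partial_t\rho_1$, integrate by parts
in $D\setminus\{r\le\delta\}$, and let $\delta\to0$. Using $f=0$ on $\partial D$, and \eqref{pole} on the inner circle, we obtain
\[
E'=\int_D\rho_1(\partial_tf+\cL f)\,dx-\int_{\partial D}\rho_1\,\partial_rf\,dS-4\pi Kh^2\rho_1(y,t)-\epsilon\int_D\rho_1\rho_2f\,dx.
\]
The first two terms on the right, taken with their signs, are non-negative by Lemma~\ref{lem:sub} and $\partial_rf<0$.
We drop them and integrate from $t$ to $T$. By \eqref{y}, \eqref{fplus} and \eqref{q},
\[
E(t)\le\frac{4\pi Kh_0^2}\epsilon+\int_{B_1}q\Big(\frac{h_0^3}{24}+2Kh_0^2g\Big)dx
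\le\frac{4\pi Kh_0^2}\epsilon+\frac{\pi\theta}{24}h_0^3+4K\theta h_0^2\int_{B_1}g\,dx.
\]
Finally, $g\le1+\log_+(1/s)\le\log(e/v_0)+\log_+(1/r)$, and $\int_{\R^2}\log_+(1/r)\,dx=\pi/2$.
Hence $\int_{B_1}g\,dx\le2\pi\log(e/v_0)$, and \eqref{upper} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $B_L$ we have $s\le v_0L+1$, and so
\[
V\le V_*:=2+v_0L+\frac{v_0^2L^2}\gamma.
\]
Since $g\ge0$, it follows that
\[
E(t)\ge\Big(\frac{h^3}{24}-Kh-h^2V_*\Big)\int_{B_L}\rho_1(x,t)\,dx.
\]
Combine this with \eqref{upper}, let $t\to0$, and divide by $M_0h_0^2$. As $\pi\theta\le M_0/2$, the result is
\[
\frac{h_0}{48}\le\frac K{h_0}+V_*+\frac{4\pi K}{M_0}\Big(\frac1\epsilon+2\theta\log\frac e{v_0}\Big).
\]
Either $h_0\le1$ or $K/h_0\le K$. In both cases
\[
v_0^2T=h_0\le C\Big(1+v_0L+\frac{v_0^2L^2}\gamma+\frac1{\epsilon M_0}+\frac{\theta\log(e/v_0)}{M_0}\Big).
\]
Since $T<\tau$ was arbitrary, $\tau$ is finite and \eqref{unified} holds.

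Now suppose that $M_0\ge2\pi\theta\log(e/v_0)$. This is the case when $M_0v_0^2\ge2\pi\theta$, because $\log(e/v_0)\le v_0^{-1}\le v_0^{-2}$.
Then the last term in \eqref{unified} is at most $v_0^{-2}$, and it remains to compare the first three terms.
If $L\le v_0^{-1}$, each of them is at most $v_0^{-2}$. If $v_0^{-1}\le L\le R_0$, each is at most $L/v_0$.
If $L\ge R_0$, we use $v_0^{-2}\le\gamma/v_0^2$ and $2L/v_0\le L^2/\gamma+\gamma/v_0^2$. This proves \eqref{regimes}.
\end{proof}

\end{document}
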